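\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\parskip \medskipamount
\numberwithin{equation}{section}

\newcommand{\bca}{{\rm BCap}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\es}{{\rm es}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\ball}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Fluctuations of the branching capacity of a random walk range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the branching capacity of the range of a simple random walk on $\Z^d$ for every $d\ge 6$, assuming only that the offspring distribution is critical with finite variance. They are Gaussian of order $\sqrt n$ when $d\ge 8$, and Gaussian of order $\sqrt{n\log n}$ when $d=7$. In the critical dimension $6$ they are of order $n/(\log n)^2$, and the limit is a non-Gaussian renormalized self-interaction of Brownian motion. In that dimension we also prove the strong law of large numbers, with no third moment assumption. The proofs rest on an exact formula for the branching capacity of a union of two sets.
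\newline
MSC 2020 \emph{subject classifications.} 60F05; 60F15; 60J80.
\end{abstract}

\tableofcontents

\section{Introduction}
We give the definitions first, and then our results. Fix a probability measure $\mu$ on $\mathbb N$ with mean one and variance $\sigma^2\in(0,\infty)$. No other assumption on $\mu$ is made in this paper. In a \emph{branching random walk} on $\Z^d$, particles reproduce independently according to $\mu$, and each child is placed at a uniformly chosen neighbor of its parent. The \emph{adjoint} branching random walk differs only in that its initial particle has offspring law $\widetilde\mu(i)=\sum_{j>i}\mu(j)$.

Run a simple random walk from $x$, and at each time $t\ge1$ start an independent adjoint branching random walk from its current position. Let $\mathcal T^x_-$ be the set of sites occupied by these branching random walks, initial particles included. This is the range of the past of the walk indexed by the infinite invariant tree, see~\cite{Sch24,Zhu16}. For $d\ge 5$, Zhu~\cite{Zhu16} defined the branching capacity of a finite set $A\subset\Z^d$ as
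$$\bca(A)=\sum_{x\in A}\PP(\mathcal T^x_-\cap A=\emptyset).$$

Let $(X_n)_{n\ge0}$ be a simple random walk started at the origin, and put
$$\cR_n=\{X_0,\dots,X_n\},\qquad \cC_n=\bca(\cR_n).$$
Schapira~\cite{Sch24} proved that for $d\ge7$, $\cC_n/n$ converges almost surely to a constant $c_d>0$. His main theorem states that for $d=6$, if $\mu$ has a finite third moment, then $\frac{\log n}{n}\,\cC_n$ converges in $L^2$ to $2\pi^3/(27\sigma^2)$. He also sketched a proof of almost sure convergence. For $d=5$, Bai, Delmas and Hu~\cite{BDH25} later showed that $\cC_n/\sqrt n$ converges in law to a multiple of the Brownian snake capacity of a Brownian path. The fluctuations for $d\ge6$ were left open in~\cite{Sch24}, and to our knowledge they have not been determined since. The corresponding results are due to Jain and Pruitt~\cite{JP71} and Le Gall~\cite{LG86} for the volume of the range, and to Asselah, Schapira and Sousi~\cite{ASS18,ASS19} and Schapira~\cite{Sch20} for its Newtonian capacity.

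Our first theorem confirms the predictions of~\cite{Sch24} above the critical dimension. We write $\ov Y=Y-\E[Y]$.

\begin{thm}\label{thm7}
Assume $d\ge7$. There exists $s_d\in(0,\infty)$ such that, in law and with convergence of all moments,
$$\frac{\ov\cC_n}{\sqrt n}\longrightarrow\mathcal N(0,s_d^2)\quad\text{if }d\ge8,\qquad\qquad
\frac{\ov\cC_n}{\sqrt{n\log n}}\longrightarrow\mathcal N(0,s_7^2)\quad\text{if }d=7.$$
Moreover, $s_7^2=\dfrac{7^7}{1920\,\pi^6}\,\sigma^4c_7^4$.
\end{thm}

Our main result concerns dimension $6$. Let $W$ be a standard Brownian motion in $\mathbb R^6$, and set
\begin{equation}\label{gamma}
\gamma=\sum_{l\ge0}\sum_{j=0}^{2^l-1}\ov\alpha_{l,j},\qquad
\alpha_{l,j}=\int_{j2^{-l}}^{(j+\frac12)2^{-l}}ds\int_{(j+\frac12)2^{-l}}^{(j+1)2^{-l}}\frac{dt}{|W_t-W_s|^2}.
\end{equation}
This is the renormalized version of the divergent integral $\iint_{0<s<t<1}|W_t-W_s|^{-2}\,ds\,dt$, and belongs to the family studied by Chen and Rosen~\cite{CR10}. We check below that the series converges in every $L^p$.

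\begin{thm}\label{thm6}
Assume $d=6$. Almost surely and in $L^p$ for every $p<\infty$,
\begin{equation}\label{slln}
\lim_{n\to\infty}\frac{\log n}{n}\,\cC_n=\frac{2\pi^3}{27\sigma^2}.
\end{equation}
Furthermore, in law and with convergence of all moments,
\begin{equation}\label{clt6}
\frac{(\log n)^2}{n}\,\big(\cC_n-\E[\cC_n]\big)\longrightarrow-\frac{8\pi^3}{27\sigma^2}\,\gamma .
\end{equation}
The variable $\gamma$ is neither constant nor Gaussian. In particular $\Var(\cC_n)$ is of order $n^2/(\log n)^4$.
\end{thm}

Together with~\cite{BDH25}, this gives a non-degenerate limit law for $\cC_n$ in every dimension $d\ge5$.

The obstacle pointed out in~\cite{Sch24} is the lack of a usable expression for the cross term
$$\chi(A,B)=\bca(A)+\bca(B)-\bca(A\cup B),$$
which is defined there with the opposite sign. Asselah, Schapira and Sousi~\cite{ASS25} have since expressed $\chi$ through the invariant tree, and found the asymptotic of $\chi(A,z+B)$ for fixed $A,B$ as $z\to\infty$, under a third moment assumption. We need it for two growing sets which touch each other. We derive a different formula from the nonlinear equation satisfied by hitting probabilities. It shows that for $d\in\{6,7\}$ and an independent walk $\widetilde X$ with range $\widetilde\cR_n$,
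$$\chi(\cR_n,\widetilde\cR_n)\approx\sigma^2\Big(\frac{\E[\cC_n]}{n}\Big)^2\sum_{i,j\le n}G(X_i-\widetilde X_j),$$
where $G$ is the convolution square of the Green's function. In dimension $6$, taking expectations yields a closed recursion for $\E[\cC_n]$. The constant in~\eqref{slln} is thus recovered without Lawler's identity, on which~\cite{Sch24} is based. The fluctuations then follow from the dyadic scheme of Le Gall~\cite{LG86}, as in~\cite{ASS19}.

Section~\ref{sec.prelim} contains the estimates on hitting probabilities and the formula for $\chi$, see Proposition~\ref{prop.chi}. In Section~\ref{sec.6} we make the above approximation precise and prove Theorem~\ref{thm6}. Theorem~\ref{thm7} is proved in Section~\ref{sec.7}.

\section{Preliminaries}\label{sec.prelim}
\subsection{Notation}
From now on $d\ge6$. We write $|x|$ for the Euclidean norm, $\jp x=(1+|x|^2)^{1/2}$, and $\ball(x,r)$ for the closed ball. A sum $\sum\phi$ without index runs over $\Z^d$. The transition operator of the walk is $P$, and $\cR[a,b]=\{X_a,\dots,X_b\}$. We denote by $\|\cdot\|_p$ the $L^p$ norm of a random variable, where $p\ge2$ is an arbitrary integer. Constants in $\lesssim$ and $\cO(\cdot)$ may depend on $d$, $\mu$ and $p$. We set
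$$\beta_n=\frac{\E[\cC_n]}{n},\qquad \chi_n=\chi(\cR_n,\widetilde\cR_n),\qquad
h_n=\begin{cases}n^{4-d/2}&\text{if }d\in\{6,7\},\\ \log(n+2)&\text{if }d\ge8.\end{cases}$$
Viewing $\cR_{2n}$ from $X_n$ gives
\begin{equation}\label{recursion}
\beta_n-\beta_{2n}=\frac{\E[\chi_n]}{2n}.
\end{equation}

\subsection{Green's functions}
Let $g(x)=\sum_{t\ge0}\PP(X_t=x)$ and $G=g*g$. With $a_d=\frac d2\Gamma(\frac d2-1)\pi^{-d/2}$ and $a_d'=\frac{d}{d-4}a_d$,
\begin{equation}\label{green}
g(x)=a_d\jp x^{2-d}+\cO(\jp x^{-d}),\qquad G(x)=a_d'\jp x^{4-d}+\cO(\jp x^{3-d}).
\end{equation}
The first estimate is~\cite[Theorem 4.3.1]{LL10}. The second follows by comparing the convolution with the corresponding integral, which is computed in~\cite{Sch24}; the error is at most a constant times $\sum_y\jp y^{1-d}\jp{x-y}^{2-d}\lesssim\jp x^{3-d}$. Note that $a_6'=9/\pi^3$ and $a_7'=49/(8\pi^3)$.

The bound $\sup_x\PP(X_t=x)\lesssim(1+t)^{-d/2}$ and the central limit theorem give, for fixed $0\le a<d$,
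\begin{equation}\label{negmom}
\sup_z\E\big[\jp{z+X_t}^{-a}\big]\lesssim(1+t)^{-a/2},\qquad \E\big[\jp{X_t}^{-2}\big]\sim\frac{d}{(d-2)t}.
\end{equation}
Let $H(x)=\sum_{i=0}^ng(x-X_i)$, define $\widetilde H$ likewise from $\widetilde X$, and put
$$J_n=\sum H\widetilde H=\sum_{i,j=0}^nG(X_i-\widetilde X_j).$$

\begin{lem}\label{lem.J}
One has $\|J_n\|_p\lesssim h_n$. If $d=6$, then $\E[J_n]\sim27\pi^{-3}(\log2)\,n$.
\end{lem}
\begin{proof}
We order the times, as is usual for intersection local times (see~\cite{Chen10}). Let
$$\Phi(x_1,\dots,x_p)=\sum_{0\le i_1\le\dots\le i_p\le n}\E\Big[\prod_{k}g(x_k-X_{i_k})\Big].$$
Then $\E[\prod_kH(x_k)]$ is at most the sum of $\Phi$ over the permutations of its arguments. Hence
$$\E[J_n^p]=\sum_{x_1,\dots,x_p}\E\Big[\prod_kH(x_k)\Big]^2\le(p!)^2\sum_{x_1,\dots,x_p}\Phi^2=(p!)^2\sum_{\substack{i_1\le\dots\le i_p\\ j_1\le\dots\le j_p}}\E\Big[\prod_kG(X_{i_k}-\widetilde X_{j_k})\Big].$$
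By the Markov property and~\eqref{negmom}, this is $\lesssim\big(\sum_{s,t\le n}(1+s+t)^{2-d/2}\big)^p\lesssim h_n^p$. If $d=6$, then $\E[G(X_t)]\sim27/(2\pi^3t)$, while $\sum_{1\le s,t\le n}(s+t)^{-1}\sim2n\log2$.
\end{proof}

\subsection{Hitting probabilities}
For a finite set $A$, let $u_A(x)$ be the probability that a branching random walk started from $x$ visits $A$, and let $v_A=Pu_A$. A first moment bound gives
\begin{equation}\label{firstmom}
\max(u_A,v_A)\le g*\one_A .
\end{equation}
Let $f$ be the generating function of $\mu$, and $\psi(t)=f(1-t)-1+t$ on $[0,1]$. We extend $\psi$ to $[1,\infty)$ by its tangent line. Then $\psi(0)=0$ and $0\le\psi'(t)\le\min(1,\sigma^2t)$. Also $\psi''$ is nonnegative and nonincreasing, with $\psi''(0+)=\sigma^2$. Conditioning on the first generation gives
\begin{equation}\label{pde}
u_A=1\ \text{ on }A,\qquad u_A=1-f(1-v_A)=v_A-\psi(v_A)\ \text{ on }A^c.
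\end{equation}
By concavity, $(1-\mu(0))v_A\le u_A\le v_A$ on $A^c$. Thus $v_A\lesssim u_A$ everywhere.

We shall linearize such equations by means of a killed random walk, an idea due to Zhu~\cite{Zhu16}.

\begin{lem}\label{lem.kill}
Let $w,S\ge0$ and $0\le\kappa\le1$ be functions on $\Z^d$ with $w=S+(1-\kappa)Pw$. Assume that $S$ is summable and that $w$ tends to zero at infinity. Put $\es(x)=\E\big[\prod_{t\ge1}(1-\kappa(x+X_t))\big]$. Then $w-Pw$ is summable, and
$$\sum(w-Pw)=\sum S\cdot\es,\qquad w=g*(w-Pw)\le g*S,\qquad 0\le1-\es\le g*\kappa.$$
\end{lem}
\begin{proof}
Let $P_\kappa=(1-\kappa)P$. Since $P^tw\to0$ pointwise, iteration gives $w=\sum_{t\ge0}P_\kappa^tS\le g*S$. By symmetry of $P$,
$$\sum\kappa\,PP_\kappa^tS=\sum_xS(x)\,\E\Big[\kappa(x+X_{t+1})\prod_{i=1}^t(1-\kappa(x+X_i))\Big].$$
Summing over $t$ gives $\sum\kappa Pw=\sum S(1-\es)<\infty$. As $w-Pw=S-\kappa Pw$, this proves summability and the first identity. The second identity follows from $w-P^Tw=\sum_{t<T}P^t(w-Pw)$. The last claim is a union bound.
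\end{proof}

Set $\rho_A=u_A-v_A$. By~\eqref{pde}, $0\le\rho_A\le1$ on $A$, and $-\sigma^2v_A^2/2\le\rho_A\le0$ on $A^c$. Estimates of the following type appear in~\cite{Zhu16,BDH24}. The version we need has a short proof.

\begin{lem}\label{lem.hit}
One has $\bca(A)=\sum\rho_A$. If $A\subset\ball(0,R)$ and $1\le|A|\le R^2$, then for $|x|\ge4R$,
$$|u_A(x)-\bca(A)g(x)|\lesssim|A|\,R\,|x|^{1-d}.$$
\end{lem}
\begin{proof}
Let $1-\kappa(x)=\one\{x\notin A\}\sum_i\widetilde\mu(i)(1-v_A(x))^i$. This is the probability that an adjoint branching random walk from $x$ avoids $A$, so $\es(x)=\PP(\mathcal T^x_-\cap A=\emptyset)$. Since $t\sum_i\widetilde\mu(i)(1-t)^i=1-f(1-t)$, equation~\eqref{pde} reads $u_A=\one_A+(1-\kappa)Pu_A$. Lemma~\ref{lem.kill} gives $\sum\rho_A=\bca(A)$ and $u_A=g*\rho_A$. As $\rho_A\le\one_A$ and $\sum\rho_A\ge0$, we also get $\sum|\rho_A|\le2|A|$. Now write
$$u_A(x)-\bca(A)g(x)=\sum_y\rho_A(y)\big(g(x-y)-g(x)\big).$$
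For $|y|\le|x|/2$ the difference of Green's functions is $\cO(|y||x|^{1-d})$. For $|y|>2R$, \eqref{firstmom} gives $|\rho_A(y)|\lesssim|A|^2|y|^{4-2d}$. The regions $|y|\le2R$, $2R<|y|\le|x|/2$ and $|y|>|x|/2$ therefore contribute at most a constant times $|A|R|x|^{1-d}$, $|A|^2R^{5-d}|x|^{1-d}$ and $|A|^2|x|^{6-2d}$ respectively. The first of these dominates, because $d\ge6$ and $|A|\le R^2$.
\end{proof}

In particular we recover Zhu's formula $\bca(A)=\lim_{x\to\infty}u_A(x)/g(x)$. It shows that $\bca$ is monotone and subadditive, so adding a point to a set increases its branching capacity by at most one. For $d\ge7$, subadditivity also gives $c_d=\lim\beta_n=\inf\beta_n$.

\subsection{An exact formula for the cross term}
\begin{prop}\label{prop.chi}
Let $A,B$ be finite sets and $w_{A,B}=u_A+u_B-u_{A\cup B}$. Define $S=u_Au_B$ on $A\cup B$, and
$$S(x)=\int_0^{v_A(x)}\!\!\int_0^{v_B(x)}\psi''(s+t)\,ds\,dt\qquad\text{for }x\notin A\cup B.$$
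Then $0\le S\lesssim u_Au_B$ and $0\le w_{A,B}\le g*S$. Moreover,
$$\chi(A,B)=\sum S\cdot\es,$$
where $\es$ takes values in $[0,1]$ and satisfies $1-\es\lesssim g*(u_A+u_B)$.
\end{prop}
\begin{proof}
The function $w=w_{A,B}$ is the probability of visiting both sets, so $w\ge0$. By Lemma~\ref{lem.hit}, $\chi(A,B)=\sum(w-Pw)$. On $A\cup B$ one has $w=u_Au_B$, and we put $\kappa=1$ there. Outside $A\cup B$ one has $S=\psi(v_A+v_B)-\psi(v_A)-\psi(v_B)$. Since $v_{A\cup B}=v_A+v_B-Pw$, equation~\eqref{pde} gives there
$$w=Pw+S-\big(\psi(v_A+v_B)-\psi(v_A+v_B-Pw)\big)=S+(1-\kappa)Pw,$$
with $\kappa=\int_0^1\psi'(v_A+v_B-tPw)\,dt\le\min(1,\sigma^2(v_A+v_B))$. Thus $\kappa\lesssim u_A+u_B$ and $S\lesssim u_Au_B$ everywhere. By~\eqref{firstmom}, $S$ is summable, and Lemma~\ref{lem.kill} applies.
\end{proof}

With $Q_n=\sum u_{\cR_n}u_{\widetilde\cR_n}$, we deduce that
\begin{equation}\label{crude}
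0\le\chi_n\lesssim Q_n\le J_n.
\end{equation}
The same bound $\cO(J_n)$ holds for the cross term of any subsets of $\cR_n$ and $\widetilde\cR_n$.

\subsection{Dyadic decomposition}
For an interval $I=[a,b]$, let
$$\cC(I)=\bca(\cR[a,b]),\qquad F(I)=\sum_{a\le i<j\le b}G(X_i-X_j),\qquad F_n=F([0,n]).$$
Given $n$, let $N=\lfloor\log_2n\rfloor$ and $I_{l,j}=[\lfloor jn2^{-l}\rfloor,\lfloor(j+1)n2^{-l}\rfloor]$ for $0\le l\le N$ and $0\le j<2^l$. For $l<N$, set
$$\chi_{l,j}=\cC(I_{l+1,2j})+\cC(I_{l+1,2j+1})-\cC(I_{l,j}),\qquad J_{l,j}=F(I_{l,j})-F(I_{l+1,2j})-F(I_{l+1,2j+1}).$$
Then for $L\le N$,
\begin{equation}\label{dyadic}
\ov\cC_n=\sum_j\ov\cC(I_{L,j})-\sum_{l<L}\sum_j\ov\chi_{l,j},\qquad
\ov F_n=\sum_j\ov F(I_{L,j})+\sum_{l<L}\sum_j\ov J_{l,j}.
\end{equation}
Each sum over $j$ has independent centered terms. By the Marcinkiewicz--Zygmund inequality, the $L^p$ norm of such a sum with $2^l$ terms is at most a constant times $2^{l/2}$ times the largest $L^p$ norm of a term. We use this repeatedly with~\eqref{dyadic}. For $L=N$, the first sum in each identity is $\cO(\sqrt n)$ in $L^p$.

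Adding one step to one of the two walks changes $\chi_k$ by at most one. It adds one row or column to the double sum $J_k$, and any row or column has $L^p$ norm $\cO(\log(k+2))$, by Kac's moment formula and~\eqref{negmom}. Viewing the walk from the common endpoint of the two halves of $I_{l,j}$, we conclude that
\begin{equation}\label{couple}
(\chi_{l,j},J_{l,j})\ \text{ is distributed as }\ (\chi_k,J_k)+\cO_{L^p}(\log(k+2)),\qquad k=\lfloor n2^{-l-1}\rfloor.
\end{equation}

\section{Proof of Theorem~\ref{thm6}}\label{sec.6}
\subsection{Asymptotic of the cross term}
The following estimate is the core of the paper. It covers dimension $7$ as well, and its proof is deferred to Section~\ref{sec.proof}. For large $n$, set
$$\Lambda=\Lambda_n=2^{\lceil(\log\log n)^2\rceil},\qquad m=m(n)=\lceil n/\Lambda^{10}\rceil,\qquad\theta_n^\pm=\psi''\big(n^{2-d/2}\Lambda^{\mp6}\big).$$
Note that $\Lambda=n^{o(1)}$, that $\Lambda$ exceeds every power of $\log n$, and that $\theta_n^-\le\theta_n^+$ both tend to $\sigma^2$.

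\begin{prop}\label{prop.main}
If $d=6$, then
$$\|\chi_n-\sigma^2\beta_m^2J_n\|_p=o(\beta_m^2\,n).$$
If $d=7$, then uniformly in $\theta\in[\theta_n^-,\theta_n^+]$,
$$\|\chi_n-\theta c_7^2J_n\|_p\lesssim\sqrt n\,\big(\theta_n^+-\theta_n^-+(\log n)^{-2}\big).$$
\end{prop}

\subsection{Rough bounds on the mean}
The next lemma does not use Proposition~\ref{prop.main}.

\begin{lem}\label{lem.rough}
If $d=6$, then $\dfrac1{\log n}\lesssim\beta_n\lesssim\dfrac{(\log\log n)^2}{\log n}$ for large $n$.
\end{lem}
\begin{proof}
The lower bound is the second moment method. Let $\ell(x)=\sum_{i\le n}\one\{X_i=x\}$, so that $H=g*\ell=\ell+PH$. Given $X$, sum $\ell$ over the particles of a branching random walk started from $x$. This sum has mean $H(x)$ and second moment
$$g*\big(\ell^2+2\ell\,PH+\sigma^2(PH)^2\big)(x)\le(1+\sigma^2)\,(g*H^2)(x).$$
Hence $u_{\cR_n}\gtrsim H^2/(g*H^2)$. As $x\to\infty$, one has $H(x)\sim(n+1)g(x)$ and $(g*H^2)(x)\sim g(x)\sum H^2$. Therefore $\cC_n\gtrsim n^2/\sum H^2$. Since $\E[\sum H^2]=\sum_{i,j\le n}\E[G(X_i-X_j)]\lesssim n\log n$, Jensen's inequality gives the lower bound.

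For the upper bound, let $R=\sqrt n\log\log n$ and $\mathcal A=\{x:R\le|x|\le4R\}$. Take a smooth function $\phi_0$ with values in $[0,1]$, equal to one on $\ball(0,2)$ and to zero outside $\ball(0,3)$, and let $\phi=\phi_0(\cdot/R)$. If $A\subset\ball(0,R/2)$, then, since $\rho_A\le0$ on $A^c$,
\begin{equation}\label{annulus}
\bca(A)\le\sum\rho_A\,\phi=\sum u_A\,(\phi-P\phi)\lesssim R^{-2}\sum_{x\in\mathcal A}u_A(x).
\end{equation}
The event $\mathcal E=\{\cR_n\subset\ball(0,R/2)\}$ satisfies $\PP(\mathcal E^c)\lesssim e^{-c(\log\log n)^2}=o(\beta_n)$. Thus $\E[\cC_n\one_{\mathcal E}]\gtrsim n\beta_n$.

Suppose that both $A=\cR_n$ and $B=\widetilde\cR_n$ lie in $\ball(0,R/2)$. By~\eqref{firstmom}, on $\mathcal A$ we have $v_A+v_B\lesssim nR^{-4}$ and $g*(u_A+u_B)\lesssim nR^{-2}$, and both bounds tend to zero. So in Proposition~\ref{prop.chi}, $S\cdot\es\ge\sigma^2u_Au_B/2$ on $\mathcal A$ for large $n$. Independence, the Cauchy--Schwarz inequality and~\eqref{annulus} give
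$$\E[\chi_n]\gtrsim\sum_{x\in\mathcal A}\E[u_{\cR_n}(x)\one_{\mathcal E}]^2\gtrsim R^{-6}(R^2n\beta_n)^2=\frac{n\beta_n^2}{(\log\log n)^2}.$$
By~\eqref{recursion}, $1/\beta_{2n}-1/\beta_n\gtrsim(\log\log n)^{-2}$. Summing this inequality proves the upper bound when $n$ is a power of two. The general case follows because $n\beta_n$ is nondecreasing.
\end{proof}

\subsection{Asymptotic of the mean}
\begin{prop}\label{prop.mean}
If $d=6$, then $\beta_n\sim\dfrac{2\pi^3}{27\sigma^2}\cdot\dfrac1{\log n}$.
\end{prop}
\begin{proof}
By~\eqref{recursion}, Proposition~\ref{prop.main} and Lemmas~\ref{lem.J} and~\ref{lem.rough},
$$0\le\beta_k-\beta_{2k}\lesssim\frac{(\log\log k)^4}{(\log k)^2}.$$
The integer $n^*=m\Lambda^{10}$ is obtained from $m$ by $\cO((\log\log n)^2)$ doublings, and $|\beta_{n^*}-\beta_n|\lesssim\Lambda^{10}/n$. Hence $\beta_m-\beta_n=o(1/\log n)$, and Lemma~\ref{lem.rough} gives $\beta_m\sim\beta_n\sim\beta_{2n}$. Using Proposition~\ref{prop.main} and Lemma~\ref{lem.J} again,
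$$\frac1{\beta_{2n}}-\frac1{\beta_n}=\frac{\E[\chi_n]}{2n\beta_n\beta_{2n}}\longrightarrow\frac{27\sigma^2}{2\pi^3}\log2.$$
This proves the claim along powers of two. By subadditivity, $\beta_b\le(1+a/b)\beta_a$ for all $a,b\ge1$. We conclude by comparing $n$ with powers of two of order $n/\log n$ and $n\log n$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm6}]
Propositions~\ref{prop.main} and~\ref{prop.mean} give
\begin{equation}\label{chi6}
\|\chi_n-\sigma^2\beta_n^2J_n\|_p=o\Big(\frac n{(\log n)^2}\Big),\qquad\|\chi_n\|_p\lesssim\frac n{(\log n)^2}.
\end{equation}
By~\eqref{dyadic} with $L=N$ and~\eqref{couple},
\begin{equation}\label{mom6}
\|\ov\cC_n\|_p\lesssim\sqrt n+\sum_{l<N}\frac{2^{-l/2}\,n}{(N-l)^2}\lesssim\frac n{(\log n)^2},\qquad\text{and likewise}\qquad\|\ov F_n\|_p\lesssim n.
\end{equation}
With Proposition~\ref{prop.mean}, this gives~\eqref{slln} in $L^p$. By Chebyshev's inequality and the Borel--Cantelli lemma, \eqref{slln} holds almost surely along $n=\lfloor a^k\rfloor$, for every $a>1$. Since $\cC_n$ is nondecreasing, letting $a\downarrow1$ along a sequence gives almost sure convergence.

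Now use~\eqref{dyadic} with $L$ fixed. By~\eqref{couple}, \eqref{chi6} and~\eqref{mom6},
$$\limsup_{n\to\infty}\frac{(\log n)^2}n\,\|\ov\cC_n+\sigma^2\beta_n^2\ov F_n\|_2\lesssim2^{-L/2}.$$
As $L$ is arbitrary, the left-hand side is zero. We claim that $\ov F_n/n\to54\pi^{-3}\gamma$ in law. This implies~\eqref{clt6}, because
$$\sigma^2\Big(\frac{2\pi^3}{27\sigma^2}\Big)^2\,\frac{54}{\pi^3}=\frac{8\pi^3}{27\sigma^2},$$
and the moments converge by~\eqref{mom6}.

To prove the claim, let $G_\varepsilon=\min(G,\varepsilon^{-2}/n)$. Then $0\le G-G_\varepsilon\lesssim\varepsilon\sqrt n\,\jp\cdot^{-3}$. By~\eqref{negmom}, replacing $G$ by $G_\varepsilon$ changes $J_{l,j}/n$ by $\cO(\varepsilon)$ in $L^1$. With $y=x\sqrt{6/n}$, \eqref{green} gives
$$nG_\varepsilon(x)-\min(54\pi^{-3}|y|^{-2},\varepsilon^{-2})\longrightarrow0,\qquad\text{uniformly in }x.$$
Apply Donsker's theorem and let $\varepsilon\to0$. For fixed $L$, the vector $(J_{l,j}/n)_{l<L,\,j}$ then converges in law to $(54\pi^{-3}\alpha_{l,j})_{l<L,\,j}$. The means converge too, and $\alpha_{0,0}\in L^p$, by Lemma~\ref{lem.J}. For each $l$, the $\alpha_{l,j}$ are independent copies of $2^{-l}\alpha_{0,0}$, so the series~\eqref{gamma} converges in $L^p$. Finally $\|\sum_j\ov F(I_{L,j})\|_2\lesssim2^{-L/2}n$ by~\eqref{mom6}, and the claim follows on letting $L\to\infty$.

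It remains to show that $\gamma$ is not Gaussian. By scaling, $\ov\alpha_{0,0}=\gamma-(\gamma'+\gamma'')/2$, where $\gamma'$ and $\gamma''$ have the law of $\gamma$. If $\gamma$ were Gaussian or constant, $\alpha_{0,0}$ would therefore have sub-Gaussian tails. However, for $t\ge1$,
$$\PP(\alpha_{0,0}\ge t)\ge\PP\Big(\sup_{s\le1}|W_s|\le\frac1{4\sqrt t}\Big)\ge e^{-Ct},$$
which is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.main}}\label{sec.proof}
Here $d\in\{6,7\}$ and $n$ is large. Call a sequence $Z_n$ \emph{negligible} if $\|Z_n\|_p=\cO(h_n(\log n)^{-K})$ for all $p$ and $K$. Lemma~\ref{lem.J} and the inequality $\E[Z^p]^2\le\E[Z]\,\E[Z^{2p-1}]$ show that, for deterministic $a,\varepsilon>0$,
\begin{equation}\label{interp}
0\le Z\lesssim aJ_n\ \text{ and }\ \E[Z]\lesssim\varepsilon ah_n\quad\Longrightarrow\quad\|Z\|_p\lesssim\varepsilon^{1/(2p)}ah_n.
\end{equation}
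In particular, $Z$ is negligible if this holds with $a=1$ and $\varepsilon$ a negative power of $\Lambda$.

Replacing $n$ by $m\Lambda^{10}$ increases $Q_n$. It changes $\chi_n$ and $J_n$ by negligible amounts, by the remarks preceding~\eqref{couple}. We thus assume that $n=m\Lambda^{10}$, keeping the values of $m$, $\Lambda$ and $\theta^\pm=\theta_n^\pm$. Write $A=\cR_n$ and $B=\widetilde\cR_n$, and let $S$ and $\es$ be as in Proposition~\ref{prop.chi}. For $2\le\lambda\le\Lambda$, define
$$D_\lambda=\big\{x\in\Z^d:\ |x|\le\lambda\sqrt n,\ \ {\rm dist}(x,A\cup B)\ge\sqrt n/\lambda\big\}.$$

\noindent\textbf{Step 1: restriction to $D_\lambda$.} We show that
\begin{equation}\label{outside}
\E\Big[\sum_{x\notin D_\lambda}H(x)\widetilde H(x)\Big]\lesssim\lambda^{-1/4}h_n.
\end{equation}
Since $g$ is superharmonic, $\E[H(x)]\le\min(G(x),(n+1)g(x))$. Let $s=\sqrt{n/\lambda}$. The points with $|x|>\lambda\sqrt n$ contribute $\cO(\lambda^{4-d}h_n)$. Those with $|x|\le2s$ contribute $\cO(s^{8-d})=\cO(\lambda^{-1/2}h_n)$.

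For $|x|>2s$, the walk comes within distance $r=\sqrt n/\lambda$ of $x$ with probability $\cO((r/|x|)^{d-2})$. Splitting $H(x)$ according to whether $|X_i-x|\le s$ or not, we get
$$\E\big[H(x)\one\{{\rm dist}(x,A)<r\}\big]\lesssim\sum_{|y-x|\le s}g(y)g(x-y)+ns^{2-d}\Big(\frac r{|x|}\Big)^{d-2}\lesssim s^2|x|^{2-d}.$$
Multiply by $\E[\widetilde H(x)]\lesssim|x|^{4-d}(\sqrt n/|x|)^{1/2}$ and sum over $|x|>2s$. The result is $\cO(s^{8-d}\lambda^{1/4})=\cO(\lambda^{-1/4}h_n)$. Points close to $B$ are treated symmetrically, which proves~\eqref{outside}.

\noindent\textbf{Step 2: averaging over blocks.} Cut $A$ into the blocks $A_j=\cR[(j-1)m,jm]$, $1\le j\le\Lambda^{10}$. Arrange them in $\Lambda^6$ groups of $\Lambda^4$ consecutive blocks, so that each group lasts $M=n/\Lambda^6$ steps. Do the same for $B$. Let $\mathcal G$ be the event that, for each group of each walk,
\begin{itemize}
\item the walk stays within distance $r_0=\Lambda\sqrt M=\sqrt n/\Lambda^2$ of its position $z$ at the start of the group;
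\item the sum of the branching capacities of the blocks in the group is within $M/\Lambda$ of $M\beta_m$.
\end{itemize}
These capacities are independent and bounded by $m+1$. Hoeffding's inequality, in its maximal form for the first condition, gives $\PP(\mathcal G^c)\lesssim\Lambda^6e^{-c\Lambda^2}$. By the Cauchy--Schwarz inequality, $J_n\one_{\mathcal G^c}$ is negligible.

On $\mathcal G$, let $x\in D_\Lambda$ and consider one group, so that $|x-z|\ge\Lambda r_0$. Apply Lemma~\ref{lem.hit}, centered at $z$ and with $R=r_0$, at the neighbors of $x$. For each block $A_j$ and each time $i$ of the group, we get
$$v_{A_j}(x)=\big(\bca(A_j)+\cO(m/\Lambda)\big)g(x-z),\qquad g(x-X_i)=\big(1+\cO(1/\Lambda)\big)g(x-z).$$
Summing over the blocks of the group, and then over the groups, yields
\begin{equation}\label{blocks}
\widehat v_A:=\sum_jv_{A_j}=\big(\beta_m+\cO(1/\Lambda)\big)H\qquad\text{on }D_\Lambda.
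\end{equation}
The same holds for $\widehat v_B$ and $\widetilde H$.

\noindent\textbf{Step 3: upper bound.} On $D_\Lambda$ we have $u_A\le v_A\le\widehat v_A$, and likewise for $B$. Let $\omega$ be the argument of $\psi''$ in the definition of $\theta^+$. Since $\psi''\le\theta^+$ on $[\omega,\infty)$,
$$S\le\theta^+v_Av_B+\sigma^2\omega^2\quad\text{on }D_\Lambda,\qquad\text{and}\qquad\omega^2|D_\Lambda|\lesssim\Lambda^{d-12}h_n.$$
Outside $D_\Lambda$, and on $\mathcal G^c$, we use $S\lesssim u_Au_B\le H\widetilde H$. By~\eqref{interp}, \eqref{outside} and~\eqref{blocks}, there is a negligible $Y_n$ such that
\begin{equation}\label{upper}
Q_n\le\beta_m^2J_n+Y_n,\qquad\chi_n\le\theta^+\beta_m^2J_n+Y_n.
\end{equation}
For $d=6$, Lemma~\ref{lem.rough} now gives, for all large integers $k$,
\begin{equation}\label{EQ}
\E[Q_k]\lesssim k\,\eta_k^2,\qquad\text{where }\eta_k=\frac{(\log\log k)^2}{\log k}.
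\end{equation}

\noindent\textbf{Step 4: lower bound.} Let $Z=(\theta^-\beta_m^2J_n-\chi_n)_+$, so that $0\le Z\le\sigma^2\beta_m^2J_n$. Fix $\lambda\in[2,\Lambda]$, and put
$$R=\lambda\sqrt n,\qquad U=\beta_m\lambda^{d-2}n^{2-d/2},\qquad\delta_A=\sum_ju_{A_j}-u_A\ge0.$$
Define $\delta_B$ similarly. Since $1/\Lambda\lesssim\beta_m$, \eqref{blocks} shows that on $\mathcal G$, $\widehat v_A+\widehat v_B\lesssim U$ on $D_\lambda$. In particular $S\ge\theta^-v_Av_B$ there. Since $v_A=\widehat v_A-P\delta_A$, Proposition~\ref{prop.chi} gives on $D_\lambda$
$$S\cdot\es\ge\theta^-\widehat v_A\widehat v_B-CU\,P(\delta_A+\delta_B)-CU^2\,g*(u_A+u_B).$$
Summing over $D_\lambda$ and using~\eqref{blocks}, we obtain on $\mathcal G$
\begin{equation}\label{Z}
Z\lesssim\frac{J_n}\Lambda+\beta_m^2\sum_{x\notin D_\lambda}H\widetilde H+U\sum_{|x|\le R+1}(\delta_A+\delta_B)+U^2\sum_{|x|\le R}g*(u_A+u_B).
\end{equation}

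We bound the means of the last two sums. Merging the blocks two by two shows that $\delta_A$ is the sum of the functions $w_{A',A''}$, where $A'$ and $A''$ are the ranges on the two halves of a dyadic subinterval of $[0,n]$ of length at least $2m$. By Proposition~\ref{prop.chi}, $w_{A',A''}\lesssim g*(u_{A'}u_{A''})$. As $\sup_y\sum_{|x|\le R+1}g(x-y)\lesssim R^2$, it follows that
$$\E\Big[\sum_{|x|\le R+1}\delta_A\Big]\lesssim R^2\,\Sigma,\qquad\text{where }\ \Sigma=\sum_{l=1}^{10\log_2\Lambda}2^l\,\E[Q_{n2^{-l}}].$$
Next, $\sum(\E[u_A])^2=\E[Q_n]$ and $\sum(g*\one_{\ball(0,R)})^2=\sum_{x,y\in\ball(0,R)}G(x-y)\lesssim R^{d+4}$. Hence, by the Cauchy--Schwarz inequality,
$$\E\Big[\sum_{|x|\le R}g*u_A\Big]=\sum\E[u_A]\,(g*\one_{\ball(0,R)})\lesssim R^{2+d/2}\,\E[Q_n]^{1/2}.$$
Inserting these bounds and~\eqref{outside} in~\eqref{Z}, and adding the contribution of $\mathcal G^c$, we get
\begin{equation}\label{EZ}
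\E[Z]\lesssim\frac{h_n}\Lambda+\lambda^{-1/4}\beta_m^2h_n+UR^2\,\Sigma+U^2R^{2+d/2}\,\E[Q_n]^{1/2}.
\end{equation}

If $d=6$, take $\lambda=\log\log n$. By~\eqref{EQ}, the last two terms of~\eqref{EZ} are at most a constant times $\lambda^6\beta_m\eta_n^2\,n\log\Lambda$ and $\lambda^{13}\beta_m^2\eta_n\,n$. Since $\beta_m\gtrsim1/\log n$, we get $\E[Z]=o(\beta_m^2n)$. Then $\|Z\|_p=o(\beta_m^2n)$ by~\eqref{interp}. Together with~\eqref{upper} and $\theta^\pm\to\sigma^2$, this proves the first claim.

If $d=7$, take $\lambda=\Lambda$ and use $\E[Q_k]\le\E[J_k]\lesssim\sqrt k$. The last two terms of~\eqref{EZ} are then $\cO(\Lambda^{16})$, so $Z$ is negligible by~\eqref{interp}. Summing~\eqref{recursion} over $m,2m,4m,\dots$ and using~\eqref{crude} gives $0\le\beta_m-c_7\lesssim m^{-1/2}$. Thus $(\beta_m^2-c_7^2)J_n$ is negligible too. Together with~\eqref{upper}, this proves the second claim. \qed

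\section{Proof of Theorem~\ref{thm7}}\label{sec.7}
By~\eqref{crude}, \eqref{dyadic}, \eqref{couple} and Lemma~\ref{lem.J},
\begin{equation}\label{mom7}
\|\ov\cC_n\|_p\lesssim\sqrt n\,\log n\quad\text{if }d=7,\qquad\|\ov\cC_n\|_p\lesssim\sqrt n\quad\text{if }d\ge8.
\end{equation}
The main task is to find the asymptotic of the variance.

\subsection{The variance in dimension seven}
We first treat $F_n$ by a martingale decomposition, in the spirit of Yor's work~\cite{Yor85} on Brownian self-intersections in $\mathbb R^3$.

\begin{lem}\label{lem.F}
If $d=7$, then $\Var(F_n)\sim\dfrac{7^7}{1920\,\pi^6}\,n\log n$.
\end{lem}
\begin{proof}
Let $K(x)=\jp x^{-1}$ and $G_0=K-PK$. By Taylor's formula, $G_0(x)=\frac27\jp x^{-3}+\cO(\jp x^{-5})$. Thus $G=\frac72a_7'G_0+\cO(\jp\cdot^{-4})$ by~\eqref{green}.

Consider the analogue of $F_n$ for a kernel that is $\cO(\jp\cdot^{-4})$, and hence $\cO(\jp\cdot^{-10/3})$. By Minkowski's inequality and~\eqref{negmom}, its cross terms at scale $k$ have $L^2$ norm $\lesssim\sum_{s,t\le k}(1+s+t)^{-5/3}\lesssim k^{1/3}$. The decomposition~\eqref{dyadic} then shows that its variance is $\cO(n)$. It therefore suffices to treat the kernel $G_0$. Telescoping gives
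$$\sum_{0\le i\le j\le n}G_0(X_j-X_i)=(n+1)K(0)-\sum_{i=0}^nK(X_{n+1}-X_i)+\sum_{t=0}^n\zeta_t,$$
where the variables
$$\zeta_t=\sum_{i=0}^t\big(K(X_{t+1}-X_i)-PK(X_t-X_i)\big)$$
are martingale differences. By~\eqref{negmom}, $\sum_iK(X_{n+1}-X_i)$ is $\cO(\sqrt n)$ in $L^2$, and $\sum_{i\ge0}\jp{X_i}^{-3}\in L^2$. For a unit step $e$, one has $K(x+e)-PK(x)=e\cdot\nabla K(x)+\cO(\jp x^{-3})$. Time reversal then gives
$$\|\zeta_t\|_2=\frac1{\sqrt7}\,\Big\|\sum_{i=0}^t\nabla K(X_i)\Big\|_2+\cO(1).$$

Let $V(x)=x/\jp x$, which is bounded. Taylor's formula gives
$$\nabla K=-\tfrac73(V-PV)+\cO(\jp\cdot^{-4}),\qquad\E\big[|V(x+X_1)-PV(x)|^2\big]=\tfrac67\jp x^{-2}+\cO(\jp x^{-3}).$$
Up to a term bounded in $L^2$, $\sum_{i\le t}\nabla K(X_i)$ is thus $-\frac73$ times the martingale $\sum_{i\le t}(V(X_{i+1})-PV(X_i))$. By~\eqref{negmom}, this martingale has second moment $\sim\frac67\cdot\frac75\log t$. Therefore
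$$\E[\zeta_t^2]\sim\frac17\cdot\frac{49}9\cdot\frac65\,\log t=\frac{14}{15}\log t.$$
We conclude that $\Var(F_n)\sim\frac{14}{15}(\frac72a_7')^2\,n\log n$, which is the stated value.
\end{proof}

\begin{prop}\label{prop.var7}
If $d=7$, then $\|\ov\cC_n+\sigma^2c_7^2\,\ov F_n\|_2=o(\sqrt{n\log n})$. Consequently $\Var(\cC_n)\sim s_7^2\,n\log n$, with $s_7$ as in Theorem~\ref{thm7}.
\end{prop}
\begin{proof}
The convergence of $\psi''$ to $\sigma^2$ may be arbitrarily slow, so we use a different coefficient at each scale. For $l\in\Z$, let $\vartheta_l=\psi''((n2^{-l-1})^{-3/2})$, which is nonincreasing in $l$. Let $r=5\log_2\Lambda_n$. If $l\ge0$ and $k=\lfloor n2^{-l-1}\rfloor$ is larger than some constant, then
$$\vartheta_{l+r}\le\theta_k^-\le\vartheta_l\le\theta_k^+\le\vartheta_{l-r}.$$
Proposition~\ref{prop.main} and~\eqref{couple} give, for all $0\le l<N$,
$$\|\chi_{l,j}-\vartheta_lc_7^2J_{l,j}\|_2\lesssim\sqrt{n2^{-l}}\,\big(\vartheta_{l-r}-\vartheta_{l+r}+(N-l)^{-2}\big),$$
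the bound being trivial when $k$ is bounded. Set $T_l=\sum_j\ov J_{l,j}$. Since $\sum_l(\vartheta_{l-r}-\vartheta_{l+r})\le2r\sigma^2$, we deduce from~\eqref{dyadic} that
$$\Big\|\ov\cC_n+c_7^2\sum_{l<N}\vartheta_lT_l\Big\|_2\lesssim\sqrt n\,(\log\log n)^2,\qquad\Big\|\ov F_n-\sum_{l<N}T_l\Big\|_2\lesssim\sqrt n.$$

It remains to bound $\sum_{l<N}(\sigma^2-\vartheta_l)T_l$. Put $\pi_0=\sigma^2-\vartheta_0$ and $\pi_i=\vartheta_{i-1}-\vartheta_i$ for $i\ge1$. These weights are nonnegative, and
$$\sum_{l<N}(\sigma^2-\vartheta_l)T_l=\sum_{i<N}\pi_i\sum_{l=i}^{N-1}T_l=\sum_{i<N}\pi_i\Big(\sum_j\ov F(I_{i,j})-\sum_j\ov F(I_{N,j})\Big).$$
By Lemma~\ref{lem.F}, the bracket has $L^2$ norm $\cO(\sqrt{n(N-i)})$. The indices $i\le N-\sqrt N$ have total weight $\sigma^2-\vartheta_{\lfloor N-\sqrt N\rfloor}=o(1)$. The other indices contribute $\cO(n^{1/2}N^{1/4})$. The sum is thus $o(\sqrt{nN})$ in $L^2$.
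\end{proof}

\subsection{The variance in dimension eight and higher}
\begin{prop}\label{prop.var8}
If $d\ge8$, then $\Var(\cC_n)/n$ converges to some $s_d^2\in(0,\infty)$.
\end{prop}
\begin{proof}
By~\eqref{crude} and Lemma~\ref{lem.J}, $\cC_{a+b}$ is the sum of independent copies of $\cC_a$ and $\cC_b$, up to an error which is $\cO(\log(a+b))$ in $L^2$. With~\eqref{mom7}, this gives
$$\Var(\cC_{a+b})\le\Var(\cC_a)+\Var(\cC_b)+C\sqrt{a+b}\,\log(a+b).$$
The error term is increasing in $a+b$, and summable after division by $(a+b)^2$. Under these conditions, Hammersley's subadditive lemma~\cite{H62} states that $\Var(\cC_n)/n$ has a limit $s_d^2<\infty$.

To prove that $s_d>0$, we erase double backtracks, a device taken from~\cite{ASS18}. Let $\xi_i=X_i-X_{i-1}$. Call $k\ge2$ \emph{idle} if $\xi_{2k-1}=-\xi_{2k-2}$ and $\xi_{2k}=\xi_{2k-2}$. Whatever the past, this has probability $q=(2d)^{-2}$. An idle pair of steps visits no new site, and restores both the position and the last step. Hence the path $Y$ obtained by erasing all idle pairs is independent of the set of idle indices. Moreover $\cR_{2n}=\{Y_0,\dots,Y_{2M_n}\}$, where $M_n-1$ is binomial with parameters $n-1$ and $1-q$, and is independent of $Y$.

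Let $n'=n+\lfloor\sqrt n\rfloor$. By the local limit theorem, the total variation distance between the laws of $M_n$ and $M_{n'}$ stays bounded away from one. The same is then true for $\cC_{2n}$ and $\cC_{2n'}$. On the other hand, by~\eqref{crude} and $c_d=\inf\beta_k$,
$$\E[\cC_{2n'}]-\E[\cC_{2n}]\ge\E[\cC_{2(n'-n)}]-C\log n\ge2c_d\lfloor\sqrt n\rfloor-C\log n.$$
If $s_d=0$, Chebyshev's inequality would force the total variation distance between the laws of $\cC_{2n}$ and $\cC_{2n'}$ to tend to one. Hence $s_d>0$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm7}]
Use~\eqref{dyadic} with $L=\lceil5\log_2\log n\rceil$. By~\eqref{crude} and Lemma~\ref{lem.J}, the cross terms have total $L^p$ norm $\cO(\sqrt n\log\log n)$ if $d=7$, and $\cO((\log n)^{7/2})$ if $d\ge8$. By Propositions~\ref{prop.var7} and~\ref{prop.var8}, this is $o(\Var(\cC_n)^{1/2})$ in both cases.

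The remaining sum $\sum_j\ov\cC(I_{L,j})$ therefore has variance equivalent to $\Var(\cC_n)$. Its terms are independent, and by~\eqref{mom7}, for $p\ge4$,
$$\sum_j\E\big[|\ov\cC(I_{L,j})|^p\big]\lesssim2^L(n2^{-L})^{p/2}(\log n)^p\lesssim n^{p/2}(\log n)^{5-3p/2}=o\big(\Var(\cC_n)^{p/2}\big).$$
Lyapunov's theorem gives the convergence in law. Rosenthal's inequality shows that $\ov\cC_n/\Var(\cC_n)^{1/2}$ is bounded in every $L^p$, so all moments converge.
\end{proof}

\end{document}
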